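\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\e}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Rational solutions of the Noumi and Yamada systems\\[1mm] in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
For every $l\geq 2$, we classify the rational and the algebraic solutions of the Noumi and Yamada system of type $A_l^{(1)}$ over every field of positive characteristic over which the system is defined. This extends Matsuda's theorem on $A_4^{(1)}$ from $\C$ to an arbitrary field. His three types are joined by a fourth one in every positive characteristic, and by five one-parameter families in characteristics $3$ and $5$. As an application, a complex solution is rational as soon as its Taylor series at a generic point can be reduced modulo a single odd prime.

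\section*{Introduction}

The six Painlev\'e equations arose from the search for second order equations without movable branch points. Their general solutions are transcendental. For special parameters, however, all but the first have rational solutions, and these are permuted by an affine Weyl group of B\"acklund transformations. Noumi and Yamada \cite{NY} attached a system with this kind of symmetry to each root system $A_l^{(1)}$, $l\geq2$. The cases $l=2,3$ are $P_{\rm IV}$ and $P_{\rm V}$. The general case is a form of the periodic dressing chain of Veselov and Shabat \cite{VS} and Adler \cite{Adler}.

Over $\C$, the rational solutions were determined by Murata \cite{Murata} for $l=2$, by Kitaev, Law and McLeod \cite{KLM} for $l=3$, and by Matsuda \cite{M4,M5} for $l=4,5$. For $l=4$, Matsuda found exactly three B\"acklund orbits. G\'omez-Ullate, Grandati and Milson \cite{GGM}, building on \cite{CGGM}, settled all even $l$ by means of Hermite Wronskians. For odd $l$, see also \cite{GGLM,AGLZ}.

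The study of these equations in characteristic $p$ is recent. Joshi and Roffelsen \cite{JR} constructed first integrals of $P_{\rm IV}$ in characteristic $p$ and studied special solutions there, including the reductions of the classical rational solutions. Integrals for all six equations are given in \cite{JLR}. We know of no classification in positive characteristic, even for $l=2$. The arguments used over $\C$ do not carry over, since they rest on inequalities between residues or on monodromy. In this paper we obtain the classification for all $l$.

Let $k$ be a field of characteristic $p\geq0$ and put $N=l+1$. Let $\alpha_0,\dots,\alpha_l\in k$ satisfy $\sum\alpha_i=1$. The indices of $f_i$ and $\alpha_i$ are read modulo $N$. For even $l$, the system $A_l^{(1)}(\alpha)$ is
\[
f_i'=f_i\sum_{j=1}^{l}(-1)^{j-1}f_{i+j}+\alpha_i,\qquad \sum_{i=0}^l f_i=t .
\]
For $l=2n+1$ it is defined when $p\neq2$, and reads
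\[
\frac t2f_i'=f_i\Phi_i+\frac t2\alpha_i,\qquad \sum_{a=0}^n f_{2a}=\sum_{a=0}^n f_{2a+1}=\frac t2,
\]
\[
\Phi_i=\sum_{1\leq a\leq b\leq n}(f_{i+2a-1}f_{i+2b}-f_{i+2a}f_{i+2b+1})+\frac12-\sum_{a=0}^n\alpha_{i+2a}.
\]
(The variable of \cite{M5} is our $t/2$.) A solution is \emph{rational} if it lies in $k(t)$, and \emph{algebraic} if it lies in a separable closure of $k(t)$.

The B\"acklund transformations \cite{NY} are generated by $\pi:(f_i,\alpha_i)\mapsto(f_{i+1},\alpha_{i+1})$ and
\[
s_i:\quad \alpha_i\mapsto-\alpha_i,\qquad \alpha_{i\pm1}\mapsto\alpha_{i\pm1}+\alpha_i,\qquad f_{i\pm1}\mapsto f_{i\pm1}\pm\alpha_i/f_i,
\]
the other entries being fixed. If $\alpha_i\neq0$, then $f_i\neq0$. If $\alpha_i=0$, then $s_i$ acts as the identity.

For $p>0$, define $g$ by
\[
\frac1g=\sum_{j\geq0}(-1)^j(2j-1)!!\,t^{-2j-1}=\frac1t-\frac1{t^3}+\frac3{t^5}-\cdots .
\]
The sum is finite for odd $p$, and $g=t+1/t$ for $p=2$. Thus $g\in\F_p(t)$. For $\theta\in k$, put $\theta_i=\theta-2i$ and $u_i=\theta_i/t$. Our result for $l=4$ is the following; its case $p=0$ is due to Matsuda \cite{M4}.

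\begin{theorem}\label{thm:A4}
Let $k$ be any field. Every rational solution of $A_4^{(1)}(\alpha)$ is B\"acklund equivalent to a solution of exactly one of the following types.
\[
\begin{array}{|c|c|l|l|}\hline
\text{Type}&p&(f_0,f_1,f_2,f_3,f_4)&(\alpha_0,\alpha_1,\alpha_2,\alpha_3,\alpha_4)\\\hline
\mathrm A&\text{any}&(t,0,0,0,0)&(1,0,0,0,0)\\
\mathrm B&\neq3&(t/3,t/3,t/3,0,0)&(1/3,1/3,1/3,0,0)\\
\mathrm C&\neq5&(t/5,t/5,t/5,t/5,t/5)&(1/5,1/5,1/5,1/5,1/5)\\
\mathrm D&>0&(t,g,0,-g,0)&(1,0,0,0,0)\\\hline
\mathrm E_1&5&(2t+u_0,2t+u_1,2t+u_2,u_3,u_4)&(4,4,4,2\theta_3,-2\theta_4)\\
\mathrm E_2&5&(t+u_0,u_1,u_2,u_3,u_4)&(2,\theta_1,-\theta_2,\theta_3,-\theta_4)\\\hline
\mathrm F_1&3&(t+u_0,u_1,u_2,0,0)&(2,\theta_1,-\theta_2,0,0)\\
\mathrm F_2&3&(u_2,t+u_0,u_1,0,0)&(-\theta_2,2,\theta_1,0,0)\\
\mathrm F_3&3&(2t+u_0,2t+u_1,2t+u_2,2t,2t)&(1,1,1,1-\theta,\theta)\\\hline
\end{array}
\]
In the last five rows $\theta\in k\setminus\F_p$, and the orbits of a given type correspond bijectively to the values of $\theta$ modulo $\F_p$.

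If $p>0$, a rational solution exists if and only if one of the following holds.
\begin{enumerate}
\item[\rm(1)] All $\alpha_i$ lie in $\F_p$.
\item[\rm(2)] $p\in\{3,5\}$, and a cyclic shift of $\alpha$ is congruent modulo $\F_p$ to $(\theta,-\theta,0,0,0)$ with $\theta\notin\F_p$.
\item[\rm(3)] $p\in\{3,5\}$, and a cyclic shift of $\alpha$ is congruent modulo $\F_p$ to $(\theta,0,-\theta,0,0)$ or to $(\theta,-\theta,\theta,-\theta,0)$ with $\theta\notin\F_p$.
\end{enumerate}
For $p\neq3,5$ there are exactly $16$ rational solutions in case {\rm(1)}. The numbers in cases {\rm(1), (2), (3)} are $11,5,3$ for $p=3$, and $15,1,1$ for $p=5$.
\end{theorem}

To state the result for all $l$, choose $\lambda_i\in k$ $(i\in\Z)$ with
\[
\alpha_i=\lambda_i-\lambda_{i+1},\qquad\text{so that}\qquad\lambda_{i+N}=\lambda_i-1 .
\]
Let $p>0$, and let $I_1,\dots,I_r$ be the classes into which the relation $\lambda_i-\lambda_j\in\F_p$ divides $\{0,\dots,l\}$. Thus $r=1$ means that all $\alpha_i$ lie in $\F_p$. For a sign vector $\e\in\{\pm1\}^N$, extended periodically, put
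\[
m_\nu=\sum_{i\in I_\nu}\e_i,\qquad m=m(\e)=\sum_{i=0}^l\e_i .
\]
The sequence $(\lambda_i,\e_i)$ has period $pN$. For $\mu\in k$, let $\omega(\mu)$ be the cyclic word formed by the signs $\e_i$ with $\lambda_i=\mu$, as $i$ runs around $\Z/pN\Z$. It depends only on $\mu$ modulo $\F_p$. There is one nonempty word for each class $I_\nu$; it has length $|I_\nu|$ and sum $m_\nu$.

\begin{theorem}\label{thm:all}
Let $l\geq2$ and $p>2$.
\begin{enumerate}
\item[\rm(1)] For each $\e$ with $p\nmid m$, the system $A_l^{(1)}(\alpha)$ has a unique solution $f^\e=f^{-\e}$ in $k((1/t))$ with $f_i=\frac{\e_i+\e_{i+1}}{2m}\,t+O(1/t)$. These series are algebraic, there are no other algebraic solutions, and
\[
[k(t,f^\e):k(t)]=\tfrac12\,\#\{\sigma\in\{\pm1\}^r:\ p\nmid\sigma_1m_1+\dots+\sigma_rm_r\}.
\]
\item[\rm(2)] $f^\e$ is rational if and only if $r=1$, or $r=2$ and $m_1\equiv m_2 \pmod p$.
\item[\rm(3)] If $l$ is odd or $p\leq l+1$, a rational solution exists if and only if $r\leq2$. Otherwise it exists if and only if $r=1$.
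\item[\rm(4)] Two solutions $f^\e$ are B\"acklund equivalent if and only if they have the same words $\omega(\mu)$, up to a translation of $\mu$ and a simultaneous change of all signs.
\end{enumerate}
If $p=2$ and $l$ is even, there are exactly $2^l$ algebraic solutions. All of them are rational if $r=1$, and none is rational if $r>1$.
\end{theorem}

The classification also allows us to weaken the hypothesis of Matsuda's theorem over $\C$.

\begin{theorem}\label{thm:C}
Let $l\geq2$, and let $f$ be a complex solution of $A_l^{(1)}(\alpha)$, holomorphic at a point $t_0$ which is transcendental over $\Q(\alpha)$. Suppose that $t_0$, the $\alpha_i$ and all Taylor coefficients of $f$ at $t_0$ lie in $\cA_\fp$, where $\cA\subset\C$ is a finitely generated ring and $\fp$ is a prime ideal containing an odd prime number. Then $f$ is rational. In particular, for $l=4$ it is of Type {\rm A, B} or {\rm C}.
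\end{theorem}

Every rational solution which is holomorphic at $t_0$ admits such $\cA$ and $\fp$. For general differential equations, Lam and Litt \cite{LL} conjecture that integrality at almost all primes implies algebraicity. One prime is not enough in general, as $(t/t_0)^{\sqrt2}$ shows at a prime above $7$. We do not know whether Theorem \ref{thm:C} holds when $t_0$ is algebraic over $\Q(\alpha)$. In that case we only prove that at most $2^l$ solutions are integral at a given prime.

The plan of the paper is as follows. In Section 1 we pass to the dressing chain and find its Laurent series solutions at $t=\infty$. Section 2 contains the main step: the $p$-curvatures of a solution satisfy a system of quadratic equations, and they determine the solution. In Section 3 we solve that system and decide which solutions are rational. Section 4 describes the B\"acklund orbits, and Section 5 treats local rings. The three theorems are proved in Section 6.

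\section{Formal Solutions at $t=\infty$}

In this section $p\neq2$. For $l=4$ and $k=\C$, the series found here are those of \cite[Section 1]{M4}.

\subsection{The dressing chain}

The dressing chain of period $N$ is the system
\begin{equation}\label{eq:chain}
w_i'+w_{i+1}'=w_{i+1}^2-w_i^2+\alpha_i\quad(i\in\Z/N\Z),\qquad 2\sum_{i=0}^lw_i=t .
\end{equation}
Its relation to $A_l^{(1)}$ is well known over $\C$ (see \cite{GGM,AGLZ}). We check that only $2$ and $t$ have to be inverted.

\begin{proposition}\label{prop:chain}
Consider a commutative differential ring in which $t'=1$, $\alpha_i'=0$, and $2$ and $t$ are units. Then $f_i=w_i+w_{i+1}$ defines a bijection from the solutions of \eqref{eq:chain} to those of $A_l^{(1)}(\alpha)$. Each $w_i$ is a polynomial in $f,\alpha,1/2,1/t$.
\end{proposition}

\begin{proof}
Put $d_i=w_{i+1}-w_i$. The differential equations in \eqref{eq:chain} become $f_i'=f_id_i+\alpha_i$. For even $l$, the map $w\mapsto f$ is invertible and $d_i=\sum_{j=1}^l(-1)^{j-1}f_{i+j}$, which proves the assertion.

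Let $l$ be odd, and let $f$ satisfy the two linear constraints. The vectors $w$ with $w_i+w_{i+1}=f_i$ form a line $w_i+(-1)^is$. From $d_j+d_{j+1}=f_{j+1}-f_j$ we get
\[
(-1)^jd_{i+j}=d_i+f_i+2\sum_{0<a<j}(-1)^af_{i+a}+(-1)^jf_{i+j}\qquad(1\leq j\leq l).
\]
Multiplying by $f_{i+j}$, summing, and using the constraints, we obtain
\[
\sum_{j=0}^l(-1)^j(f_{i+j}d_{i+j}+\alpha_{i+j})=td_i-2\Phi_i .
\]
Up to sign, the left side does not depend on $i$. By the identity, it vanishes at exactly one point of the line. It vanishes for a solution of \eqref{eq:chain}, being the derivative of $\sum(-1)^jf_{i+j}=0$. At that point of the line $d_i=2\Phi_i/t$ for all $i$, so the two systems coincide and $w_i=f_i/2-\Phi_i/t$.
\end{proof}

We write \eqref{eq:chain} as $\cF(w)=0$, where
\[
\cF_i=w_{i+1}^2-w_i^2-w_i'-w_{i+1}'+\alpha_i\quad(0\leq i<l),\qquad\cF_l=t\Big(2\sum_j w_j-t\Big).
\]
The omitted differential equation follows from these by summation. We denote the linearization of $\cF$ at $w$ by $d\cF_w$.

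\subsection{The Laurent series}

\begin{proposition}\label{prop:formal}
For each $\e$ with $m\neq0$ in $k$, the system \eqref{eq:chain} has a unique solution $w^\e=w^{-\e}$ in $k((1/t))$ with $w_i=\e_it/(2m)+O(1)$. Its constant terms vanish, and its coefficients are universal polynomials in $\alpha$ over $\Z[1/(2m)]$. There are no other solutions in $k((1/t))$. The map $d\cF_{w^\e}$ is injective on $k((1/t))^N$.
\end{proposition}

\begin{proof}
Let $w_i=\e_it/(2m)+O(1)$ and $v=ct^d+O(t^{d-1})$ with $c\in k^N$. Then
\[
d\cF_w(v)=J(c)\,t^{d+1}+O(t^d),\qquad J(c)=\Big(\Big(\frac{\e_{i+1}c_{i+1}-\e_ic_i}{m}\Big)_{0\leq i<l},\ 2\sum_j c_j\Big).
\]
The matrix $J$ is invertible over $\Z[1/(2m)]$, so $d\cF_w$ is injective. For $d\leq0$ the same formula holds for $\cF(w+v)-\cF(w)$, which gives uniqueness. Since $\cF(\e t/(2m))=O(1)$, successive corrections with $d=-1,-2,\dots$ produce a solution.

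Now let $w$ be any solution in $k((1/t))$, and let $d\geq1$ be the largest degree of the $w_i$. Then $w_{i+1}^2-w_i^2=O(t^{d-1})$, so all $w_i$ have degree $d$. One of $w_{i+1}\pm w_i$ has degree $d$, and hence the other is $O(1/t)$. Therefore $w_i=\e_iw_0+O(1/t)$ for some signs $\e_i$, and $t=2mw_0+O(1/t)$. It follows that $m\neq0$ in $k$ and $w=w^\e$.
\end{proof}

Let $f^\e$ be the corresponding solution of $A_l^{(1)}(\alpha)$. The function $f_i^\e$ has a pole at $t=\infty$ if and only if $\e_i=\e_{i+1}$. Thus $f^\e$ determines $\pm\e$.

\subsection{Algebraicity}

Let $p>0$ and $T=t^p$. We call a field $K\supset k(t)$ \emph{admissible} if it carries a derivation which extends $d/dt$ and whose $p$-th iterate is zero. (We shall use this term for $p=2$ as well.) Examples are $k((1/t))$, $k((t-t_0))$ and the separable algebraic extensions of $k(t)$. Let $K_0$ be the field of constants. The derivation is $K_0$-linear, has a one-dimensional kernel, and is nilpotent of order $p$. Hence $1,t,\dots,t^{p-1}$ is a basis of $K$ over $K_0$.

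Write $w_i=\sum_{j<p}x_{ij}t^j$ with $x_{ij}\in K_0$. Then $\cF(w)=0$ becomes a system of $pN$ polynomial equations over $k[T]$ in the $pN$ coordinates $x_{ij}$. Its Jacobian matrix is the matrix of the $K_0$-linear map $d\cF_w:K^N\to K^N$.

\begin{proposition}\label{prop:alg}
Let $p>2$. The Jacobian determinant does not vanish at $w^\e$, and the coordinates of $w^\e$ are separable algebraic over $k(T)$.
\end{proposition}

\begin{proof}
The first assertion is the injectivity in Proposition \ref{prop:formal}. The second follows from the first by the Jacobian criterion \cite[Chapter VIII, \S5]{Lang}.
\end{proof}

\section{The $p$-Curvatures of a Solution}

In this section $p>2$ and $K$ is admissible. To a solution $w\in K^N$ of \eqref{eq:chain} we attach its \emph{$p$-curvatures}
\[
W_i=w_i^p+w_i^{(p-1)}\in K_0 .
\]
We find the equations that they satisfy, and then show that they determine $w$.

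\subsection{Differential operators}

We recall some standard facts; see for instance \cite{vdP}. Let $\cD=K[\partial]$ be the skew polynomial ring with $\partial a=a\partial+a'$, and put $Y=\partial^p$. The ring $\cD$ is a domain, and it is free of rank $p^2$ over its centre $K_0[Y]$. Hence $\cD\otimes_{K_0[Y]}K_0(Y)$ is a central division algebra of prime degree $p$ over $K_0(Y)$. In this algebra, a noncentral element generates a subfield of degree $p$, and that subfield is its centralizer. Consequently:
\begin{equation}\label{eq:central}
\text{an element which commutes with two noncommuting elements is central.}
\end{equation}
We also use Jacobson's formula
\[
(\partial+a)^p=Y+a^p+a^{(p-1)}\qquad(a\in K),
\]
and the anti-involution $*$ given by $\partial^*=-\partial$ and $a^*=a$. Note that $Y^*=-Y$.

For a solution $w$ and $i\in\Z$, put
\[
A_i=\partial+w_i,\qquad L_i=(\partial-w_i)A_i+\lambda_i=\partial^2+w_i'-w_i^2+\lambda_i .
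\]
As in \cite{VS}, the chain says that $L_{i+1}=A_i(\partial-w_i)+\lambda_i$. Hence $A_iL_i=L_{i+1}A_i$. Moreover $L_i^*=L_i$, $A_i^*A_i=\lambda_i-L_i$ and $L_{i+N}=L_i-1$. For $L=L_0$ and $A=A_l\cdots A_1A_0$, this gives
\begin{equation}\label{eq:ladder}
AL=(L-1)A,\qquad A^*A=\prod_{i=0}^l(\lambda_i-L).
\end{equation}

\subsection{The stationary system}

Put $\Lambda_i=\lambda_i^p-\lambda_i$. Then $\Lambda_i=\Lambda_j$ if and only if $\lambda_i-\lambda_j\in\F_p$. That a shift symmetry makes the $p$-curvature depend on the parameters through such expressions is familiar for linear connections; compare \cite{EV}.

\begin{proposition}\label{prop:stat}
The $p$-curvatures satisfy
\begin{equation}\label{eq:stat}
W_0^2-\Lambda_0=W_1^2-\Lambda_1=\dots=W_l^2-\Lambda_l,\qquad2\sum_{i=0}^lW_i=T .
\end{equation}
If $c$ is the common value of $W_i^2-\Lambda_i$, then $L^p-L=Y^2-c$. In any solution of \eqref{eq:stat} in an extension of $k(T)$, every $W_i$ is transcendental over $k$.
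\end{proposition}

\begin{proof}
By \eqref{eq:ladder}, $L^p-L$ commutes with both $L$ and $A$, while $L$ and $A$ do not commute. So $L^p-L\in K_0[Y]$ by \eqref{eq:central}. It is self-adjoint and monic of order $2p$, and therefore equals $Y^2-c$ with $c\in K_0$. Since $L_i$ is conjugate to $L$, also $L_i^p-L_i=Y^2-c$.

Let $e_i$ be the class of $1$ in the left module $\cD/\cD A_i$. Then
\begin{equation}\label{eq:e}
L_ie_i=\lambda_ie_i,\qquad Ye_i=-W_ie_i,
\end{equation}
the second equation because $A_i^p=Y+W_i$. Hence $\Lambda_i=W_i^2-c$. The equation $2\sum W_i=T$ follows from the additivity of $a\mapsto a^p+a^{(p-1)}$.

If one $W_i$ were algebraic over $k$, then all of them would be, and so would $T$. This is absurd.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
Two solutions $w,\tilde w\in K^N$ of \eqref{eq:chain} with the same parameters and the same $p$-curvatures are equal.
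\end{proposition}

\begin{proof}
We mark the operators of $\tilde w$ with a tilde, and put
\[
H_i=\{B\in\cD:\ BL_i=\tilde L_iB\}.
\]
Then $H_N=H_0$. By Proposition \ref{prop:stat}, $L$ and $\tilde L$ have the same minimal polynomial $X^p-X+c-Y^2$ over $K_0(Y)$. They are conjugate by the Skolem--Noether theorem, and clearing a central denominator shows that $H_0\neq0$.

If $B$ has order $d$ and leading coefficient $b$, then the coefficient of $\partial^{d+1}$ in $\tilde LB-BL$ is $2b'$. So the elements of $H_0$ have leading coefficients in $K_0$. Let $d$ be the least order of a nonzero element of $H_0$, and let $B$ be the unique monic element of that order. We shall show that $d=0$.

\emph{Step 1: if $C\in H_i$, then $\tilde A_iCA_i^{-1}\in H_{i+1}$.}
The intertwining relation is clear, so we must prove that $\tilde A_iC\in\cD A_i$. Put $v=\tilde A_iCe_i\in\cD/\cD A_i$. By \eqref{eq:e},
\[
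(\partial-\tilde w_i)v=(\tilde L_i-\lambda_i)Ce_i=C(L_i-\lambda_i)e_i=0 .
\]
Hence $0=(\partial-\tilde w_i)^pv=(Y-W_i)v=-2W_iv$. Since $W_i\neq0$, we get $v=0$.

\emph{Step 2: $p$ divides $d$.}
Applying Step 1 $N$ times, we see that $\tilde ABA^{-1}$ is a monic element of $H_0$ of order $d$. Thus $\tilde AB=BA$. Conjugation by $B$ therefore sends $L$ to $\tilde L$ and $A$ to $\tilde A$. By the second formula in \eqref{eq:ladder}, it also sends $A^*$ to $\tilde A^*$. Taking adjoints, we find $LB^*=B^*\tilde L$ and $AB^*=B^*\tilde A$. Hence $B^*B$ commutes with $L$ and $A$, and lies in $K_0[Y]$ by \eqref{eq:central}. Its order $2d$ is then a multiple of $p$.

\emph{Step 3: $d<p$.}
Suppose that $d\geq p$. The module $M=\cD/\cD B$ has dimension $d$ over $K$. Since $BL=\tilde LB$, right multiplication by $L$ and by $Y$ defines two commuting $\cD$-endomorphisms of $M$. The $d+1$ endomorphisms
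\[
1,\ L,\ \dots,\ L^{d-1},\ Y
\]
are linearly dependent over $K$. Indeed, if the first $d$ are independent, then $L$ acts as a cyclic matrix, and every matrix commuting with it is a polynomial in it.

Take a relation with the fewest terms and with one coefficient equal to $1$. Its commutator with $\partial$ is the relation with differentiated coefficients. That relation is shorter, hence trivial, so all coefficients lie in $K_0$. Applying the relation to the class of $1$, we obtain
\[
h=\sum_{j<d}c_jL^j+c_dY\in\cD B,\qquad c_j\in K_0\text{ not all zero}.
\]
The orders $0,2,\dots,2d-2,p$ are distinct and less than $2d$. So $h=CB$ with $C\neq0$ of order less than $d$. Since $h$ commutes with $L$, we have $LC=C\tilde L$, that is, $C^*\in H_0$. This contradicts the choice of $d$.

By Steps 2 and 3, $d=0$ and $1\in H_0$. If $1\in H_i$, then $\tilde A_iA_i^{-1}\in H_{i+1}$ is monic of order zero, so it equals $1$. By induction, $\tilde w_i=w_i$ for all $i$.
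\end{proof}

\section{Necessary and Sufficient Conditions}

In this section we solve \eqref{eq:stat} and read off the algebraic and the rational solutions. We assume $p>2$, except in the last subsection.

\subsection{Solutions of the stationary system}

Let $W^\e$ be the vector of $p$-curvatures of $w^\e$. It lies in $k((1/T))^N$, and $W_i^\e=\e_iT/(2m)+O(1)$. It is the only solution of \eqref{eq:stat} of this form, by the proof of Proposition \ref{prop:formal} with the derivatives omitted.

\begin{proposition}\label{prop:curve}
Every solution $W$ of \eqref{eq:stat} in an extension of $k(T)$ is algebraic over $k(T)$. Its conjugates in an algebraic closure of $k((1/T))$ are all of the form $W^\eta$. Moreover
\begin{equation}\label{eq:degree}
[k(W^\e):k(T)]=\tfrac12\,\#\{\sigma\in\{\pm1\}^r:\ p\nmid\sigma_1m_1+\dots+\sigma_rm_r\}.
\end{equation}
\end{proposition}

\begin{proof}
The element $W_0$ is transcendental over $k$, and $W_i^2=W_0^2+\Lambda_i-\Lambda_0$. If $i$ and $j$ lie in the same class, then $W_i=\pm W_j$. The $r-1$ classes which do not contain $0$ give squarefree and pairwise coprime polynomials $W_0^2+\Lambda_i-\Lambda_0$. So $k(W)$ has degree $2^{r-1}$ over $k(W_0)$.

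Put $z=1/W_0$. There are $2^{r-1}$ embeddings of $k(W)$ into $k((z))$ over $k(z)$, namely
\[
W_i\longmapsto\eta_iz^{-1}\big(1+(\Lambda_i-\Lambda_0)z^2\big)^{1/2}.
\]
Here $\eta$ runs through the sign vectors such that $\eta_0=1$ and $\eta_i/\eta_j=W_i/W_j$ whenever $i,j$ lie in the same class. Thus $W_0$ has exactly $2^{r-1}$ poles in the function field $k(W)$, each of degree one.

The function $T=2\sum W_i$ is integral over $k[W_0]$, so it has no other poles. At the place $\eta$ we have $T=2m(\eta)/z+O(z)$. The degree $[k(W):k(T)]$ is the degree of the polar divisor of $T$. It therefore equals the number of these $\eta$ with $p\nmid m(\eta)$.

For each such $\eta$ we have $k((z))=k((1/T))$, and the image of $W$ is $W^\eta$. These images are distinct, so they account for all conjugates of $W$. Finally, if $W=W^\e$, the vectors $\eta$ are given up to sign by $\eta_i=\sigma_\nu\e_i$ for $i\in I_\nu$. This proves \eqref{eq:degree}.
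\end{proof}

\subsection{Algebraic solutions}

\begin{proposition}\label{prop:all}
{\rm(1)} The algebraic solutions of \eqref{eq:chain} are exactly the $w^\e$. We have $k(t,w^\e)=k(t,W^\e)$, and the degree of this field over $k(t)$ is given by \eqref{eq:degree}.

{\rm(2)} Let $K$ be admissible. There are at most $2^l$ solutions $w\in K^N$. Each of them is the image of some $w^\e$ under a $k(t)$-embedding $k(t,w^\e)\to K$, and $d\cF_w$ is bijective on $K^N$.
\end{proposition}

\begin{proof}
(1) Let $\Omega$ be the separable closure of $k(t)$ in an algebraic closure of $k((1/t))$. It contains every $w^\e$, by Proposition \ref{prop:alg}. By Propositions \ref{prop:stat} and \ref{prop:curve}, a solution in $\Omega$ has $p$-curvatures $W^\e$ for some $\e$. It then equals $w^\e$ by Proposition \ref{prop:unique}.

The field $k(t,w^\e)$ is stable under the derivation, so it contains $W^\e$. Conversely, an automorphism of $\Omega$ over $k(t,W^\e)$ commutes with the derivation, and so sends $w^\e$ to a solution with the same $p$-curvatures. By Proposition \ref{prop:unique}, it fixes $w^\e$. Hence the two fields are equal.

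The elements $W_i^\e=\sum_jx_{ij}^pT^j-x_{i,p-1}$ are separable over $k(T)$, whereas $k(t)/k(T)$ is purely inseparable. Therefore $[k(t,W^\e):k(t)]=[k(W^\e):k(T)]$.

(2) By Proposition \ref{prop:curve}, the system \eqref{eq:stat} has at most $2^l$ solutions in any field. Together with Proposition \ref{prop:unique}, this gives the bound.

Let $W$ be the vector of $p$-curvatures of $w$. For some $\e$ there is a $k(T)$-isomorphism $k(W^\e)\to k(W)$ sending $W^\e$ to $W$. Over both fields $t$ has minimal polynomial $X^p-T$, so it extends to a $k(t)$-embedding of $k(t,W^\e)=k(t,w^\e)$ into $K$. By separability, this embedding commutes with the derivations. It sends $w^\e$ to a solution with $p$-curvatures $W$, that is, to $w$. It also sends the coordinates of $w^\e$ to those of $w$. Hence the Jacobian determinant does not vanish at $w$.
\end{proof}

\subsection{Rational solutions}

\begin{proposition}\label{prop:rat}
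Assertions {\rm(2)} and {\rm(3)} of Theorem \ref{thm:all} hold.
\end{proposition}

\begin{proof}
We must decide when \eqref{eq:degree} equals $1$. For $r=1$ it always does. For $r=2$ it does exactly when $p\mid m_1-m_2$, because $p\nmid m_1+m_2$. Let $r\geq3$, and choose $\nu$ with $p\nmid m_\nu$. For each choice of the other signs, at least one value of $\sigma_\nu$ makes the sum nonzero modulo $p$. So the degree is at least $2^{r-2}>1$. This proves (2).

For $r=1$, any $\e$ with $m\in\{1,2\}$ gives a rational solution. Let $r=2$. If $l$ is odd, then $|I_1|$ and $|I_2|$ have the same parity, and we can take $m_1=m_2\in\{1,2\}$.

If $l$ is even, then $m_1-m_2$ is odd and $|m_1-m_2|\leq N$, so a rational solution requires $p\leq N$. Conversely, let $p\leq N$. Start from $(a,b)=(|I_1|,|I_2|)$, and subtract $2$ from the larger entry until $a+b=p$. Both entries stay positive. Choose $\e$ with $m_1=a$ and $m_2=-b$. Then $m_1\equiv m_2$ and $m\equiv2a\not\equiv0\pmod p$.
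\end{proof}

\subsection{The case $p=2$}

\begin{proposition}\label{prop:two}
Let $p=2$ and let $l$ be even. There are exactly $2^l$ algebraic solutions. If $r>1$, none is rational. If $r=1$, they are
\begin{equation}\label{eq:two}
f_i=y_it+\frac{y_i+\alpha_i}t,\qquad y_i\in\F_2,\quad\sum y_i=1 .
\end{equation}
\end{proposition}

\begin{proof}
The system reads $f_i'=f_i^2+tf_i+\alpha_i$, $\sum f_i=t$. In an admissible field we have $0=f_i''=f_i+tf_i'$. With $S=t^2+1$, this gives $tf_i^2+Sf_i+\alpha_it=0$. Conversely, differentiating this quadratic equation gives $Sf_i'=f_i^2+\alpha_i=Sf_i/t$, and hence $f_i'=f_i/t=f_i^2+tf_i+\alpha_i$. In terms of $G_i=tf_i+\alpha_i$, the system is therefore
\[
G_i(G_i+S)=\alpha_i^2+\alpha_i,\qquad\sum G_i=S .
\]
Each quadratic equation has two roots, which differ by $S$. For any choice of roots, their sum $\Sigma$ satisfies $\Sigma(\Sigma+S)=0$. So exactly half of the $2^N$ choices are solutions.

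A root in $k(t)$ is a polynomial. Since $G_i$ and $G_i+S$ cannot both be constant, such a root exists only when $\alpha_i^2+\alpha_i=0$. Then $G_i=y_iS$ with $y_i\in\F_2$, which gives \eqref{eq:two}.
\end{proof}

Since $N$ is odd, an even number of the $y_i$ vanish. So there is a sign vector $\e$, unique up to sign, such that $y_i=1$ if and only if $\e_i=\e_{i+1}$. We denote the solution \eqref{eq:two} by $f^\e$.

\section{Reduction of the Parameters}

In this section we determine the B\"acklund orbits. We encode $f^\e$ by the sequence $(\lambda_i,\e_i)_{i\in\Z}$. It is determined up to adding a constant to all $\lambda_i$ and changing all signs.

\subsection{The action on sequences}

\begin{proposition}\label{prop:action}
In any characteristic, $\pi$ shifts the sequence by one place. If $\lambda_i\neq\lambda_{i+1}$, then $s_i$ exchanges the entries at the places $i+jN$ and $i+1+jN$ for all $j\in\Z$. If $\lambda_i=\lambda_{i+1}$, then $s_i$ changes nothing.
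\end{proposition}

\begin{proof}
Only the effect of $s_i$ on the signs, for $\alpha_i\neq0$, needs a proof. Let $p\neq2$. On the chain, $s_i$ is Adler's transformation \cite{Adler}
\[
w_i\mapsto w_i-\frac{\alpha_i}{f_i}=w_{i+1}-\frac{f_i'}{f_i},\qquad w_{i+1}\mapsto w_{i+1}+\frac{\alpha_i}{f_i}=w_i+\frac{f_i'}{f_i}.
\]
Since $f_i'/f_i=O(1/t)$, it exchanges the leading terms of $w_i$ and $w_{i+1}$.

Let $p=2$ and $\alpha_i=1$. If $y_i=1$, then $f_i=t$ and $s_i$ does not change $y$. If $y_i=0$, then $f_i=1/t$ and $s_i$ changes $y_{i-1}$ and $y_{i+1}$. In both cases this is the effect of exchanging $\e_i$ and $\e_{i+1}$.
\end{proof}

In particular, $s_0,\dots,s_{l-1}$ permute $(\lambda_0,\dots,\lambda_l)$, and $\pi$ sends this vector to $(\lambda_1,\dots,\lambda_l,\lambda_0-1)$. So B\"acklund transformations can permute its entries in any way and add any integers to them.

\subsection{The orbits}

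\begin{proposition}\label{prop:orbit}
Assertion {\rm(4)} of Theorem \ref{thm:all} holds. It also holds for the solutions \eqref{eq:two} when $p=2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:action}, two entries with the same $\lambda$ are never exchanged. Hence the words $\omega(\mu)$ are invariant.

For the converse, fix $\mu_\nu\in k$ congruent modulo $\F_p$ to the $\lambda_i$ with $i\in I_\nu$. We can transform both solutions so that
\[
(\lambda_0,\dots,\lambda_l)=(\mu_1,\dots,\mu_1,\ \mu_2,\dots,\mu_2,\ \dots,\ \mu_r,\dots,\mu_r).
\]
The signs in the $\nu$-th block then spell $\omega(\mu_\nu)$, starting from some letter. It suffices to show that the signs in one block of length at least two can be rotated while everything else is kept.

Move the last entry of the block to the right by successive exchanges; its translates by multiples of $N$ move with it. It passes the entries of the other classes. It also passes the next $p-1$ translates of the rest of its own block, where $\lambda=\mu_\nu-1,\dots,\mu_\nu-(p-1)$. Stop it just before the $p$-th translate, where $\lambda=\mu_\nu$ again. By periodicity, in every translate of the block the last entry has now become the first. The order of all other entries is unchanged, and a power of $\pi$ restores the numbering.
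\end{proof}

\subsection{Comparison with characteristic zero}

The next proposition is not needed for the main theorems, but it explains where the solutions come from.

\begin{proposition}\label{prop:lift}
Let $p>2$ and $r=1$. Every $w^\e$ is the coefficientwise reduction of the Laurent series of a rational solution over $\Q$.
\end{proposition}

\begin{proof}
We may assume that all $\lambda_i$ lie in $\F_p$ and that $m>0$. Write $N=m+2j$. Let $\eta$ consist of the $2j+1$ signs $+,-,\dots,-,+$, followed by $m-1$ plus signs. Over $\Q$, the functions $w_i=\eta_it/(2m)$ solve \eqref{eq:chain} with
\[
(\lambda_0,\dots,\lambda_l)=(0,\dots,0,-1/m,\dots,-(m-1)/m).
\]
By Proposition \ref{prop:action}, two properties persist throughout the orbit of this solution. The sign is $+$ wherever $\lambda_i\notin\Z$. The signs at the $2j+1$ places $i\in\Z$ with $\lambda_i=0$ read $+,-,\dots,-,+$.

Now permute the $\lambda_i$ and add integers to them, so that they take the prescribed values modulo $p$. We can do this with the non-integers at $m-1$ places where $\e_i=1$, and with distinct integers at the other places, chosen so that the signs $\e_i$ alternate when listed by increasing $\lambda_i$. The places at which the sequence $\lambda$ vanishes are then the numbers $i+N\lambda_i$ with $\lambda_i\in\Z$, and they are ordered as these $\lambda_i$ are. So the resulting rational solution has sign vector $\e$. It reduces to the given one by Proposition \ref{prop:formal}.
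\end{proof}

For even $l$, the solutions with $r=1$ are thus reductions of the Hermite Wronskian solutions of \cite{GGM}. Those with $r=2$ are not reductions of rational solutions, because in characteristic zero all rational solutions have parameters in $\Q$ \cite{GGM}. Reduction does not respect orbits, since a nonzero $\alpha_i$ may reduce to zero. This is how Type D splits off from Type A.

\section{Solutions over Local Rings}

In this section $R$ is a Noetherian local ring with maximal ideal $\fm$ and residue field $k$ of characteristic $p>2$, and $\alpha_i,t_0\in R$. Let $\cR$ be the localization of either $R[t]$ or $R[[t-t_0]]$ at the prime ideal generated by $\fm$. In the first case we write $\cR=R(t)$. Part (2) below extends the classification to rings such as $\Z/p^n\Z$.

\begin{proposition}\label{prop:ring}
{\rm(1)} There are at most $2^l$ solutions in $\cR$. At each of them, $d\cF_w$ is injective on $\cR^N$.

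{\rm(2)} If $R$ is Artinian, then reduction modulo $\fm$ is a bijection from the solutions in $R(t)$ to the solutions in $k(t)$.
\end{proposition}

\begin{proof}
The ring $\cR$ is Noetherian, local and flat over $R$. Its residue field $K$ is $k(t)$ or a field of Laurent series, and is admissible. Both $2$ and $t$ are units, so Proposition \ref{prop:chain} applies. By flatness,
\[
\fm^n\cR/\fm^{n+1}\cR=(\fm^n/\fm^{n+1})\otimes_kK .
\]
Suppose that $w\in\cR^N$ reduces to a solution in $K$. By Proposition \ref{prop:all}, $d\cF_w$ induces a bijection on $(\fm^n\cR/\fm^{n+1}\cR)^N$ for every $n$. By Krull's intersection theorem, it is injective on $\cR^N$.

For $n\geq1$ and $v\in(\fm^n\cR)^N$ we have $\cF(w+v)\equiv\cF(w)+d\cF_w(v)$ modulo $\fm^{n+1}$. Hence a solution modulo $\fm^n$ lifts in exactly one way to a solution modulo $\fm^{n+1}$. This proves (2). It also shows that a solution in $\cR$ is determined by its reduction, so the bound in (1) follows from Proposition \ref{prop:all}.
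\end{proof}

\section{Proof of the Main Theorems}

\subsection{Proof of Theorem \ref{thm:all}}

By Proposition \ref{prop:chain}, $k(t,f^\e)=k(t,w^\e)$. Assertion (1) therefore follows from Propositions \ref{prop:formal} and \ref{prop:all}. Assertions (2) and (3) are Proposition \ref{prop:rat}, and (4) is Proposition \ref{prop:orbit}. The case $p=2$ is Proposition \ref{prop:two}. \qed

\subsection{Proof of Theorem \ref{thm:A4}}

If $p=0$, a rational solution is defined over a finitely generated field, which embeds into $\C$. The assertion is then contained in \cite{M4}. From now on let $p>0$.

The rows of the table are solutions, as substitution shows. For Type D one uses $(1/g)'=t/g-1$, that is, $g'=g(g-t)$. For the last five rows one uses that $f_{i+1}-f_{i+2}+f_{i+3}-f_{i+4}$ has residue $-1$ at $t=0$ whenever $f_i$ contains a term $u_j$.

Let $r=1$. Up to a change of all signs there are four cyclic words of length five:
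\[
{+}{+}{-}{+}{-},\qquad{+}{+}{+}{+}{-},\qquad{+}{+}{+}{+}{+},\qquad{+}{+}{+}{-}{-}.
\]
They have $m=1,3,5,1$, and a word occurs if and only if $p\nmid m$. Recall that $f_i$ has a pole at $\infty$ exactly when $\e_i=\e_{i+1}$. So these four sequences are the sign vectors of Types A, B, C and D. They are also the words of these types. For B and C the word is determined by its sum, and for A and D we have $\lambda_1=\dots=\lambda_5$. By Proposition \ref{prop:orbit}, each orbit with $r=1$ contains exactly one of these four solutions.

Up to sign, there are $10$, $5$ and $1$ vectors $\e$ with $|m|=1$, $3$ and $5$. This gives $11$ solutions for $p=3$, $15$ for $p=5$, and $16$ otherwise.

Let $r>1$. By Theorem \ref{thm:all}, a rational solution exists if and only if $r=2$ and $p\in\{3,5\}$. Let $I_1$ be the smaller class. Conditions (2) and (3) of the theorem express that $|I_1|=1$ and $|I_1|=2$ respectively. The rational solutions are given by $m_1\equiv m_2\not\equiv0\pmod p$. After a change of all signs, we may assume that the signs on $I_1$ are all $+$. The following table lists every possibility. Its last three columns give the type which realizes it, with the sign vector and the smaller class of that type.
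\[
\begin{array}{|c|c|c|c||c|c|c|}\hline
p&(m_1,m_2)&\text{words}&\text{number of }\e&\text{Type}&\e_0\cdots\e_4&I_1\\\hline
5&(1,-4)&{+},\ {-}{-}{-}{-}&1&\mathrm E_1&{-}{-}{-}{-}{+}&\{4\}\\
5&(2,-3)&{+}{+},\ {-}{-}{-}&1&\mathrm E_2&{-}{-}{+}{-}{+}&\{2,4\}\\
3&(1,-2)&{+},\ {+}{-}{-}{-}&4&\mathrm F_1&{-}{-}{+}{-}{+}&\{2\}\\
3&(2,-1)&{+}{+},\ {+}{-}{-}&3&\mathrm F_2&{-}{+}{+}{-}{+}&\{1,2\}\\
3&(1,4)&{+},\ {+}{+}{+}{+}&1&\mathrm F_3&{+}{+}{+}{+}{+}&\{4\}\\\hline
\end{array}
\]
In each row the cyclic words are determined by their lengths and sums. By Proposition \ref{prop:orbit}, the only further invariant is $\mu_1-\mu_2$ modulo $\F_p$. For the five types it equals $-2\theta,-\theta,-\theta,\theta,\theta$ respectively. So the orbits of each type correspond to the nonzero classes of $\theta$ in $k/\F_p$. The fourth column gives the numbers of solutions. \qed

\subsection{Proof of Theorem \ref{thm:C}}

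Put $R=\cA_\fp$ and $x=t-t_0$. Let $E$ be the field of fractions of $\cA$, and let $\cR\subset E((x))$ be the localization of $R[[x]]$ used in Section 5. Let $w\in\cR^N$ correspond to $f$.

We first show that $f$ is algebraic. Let $\delta$ be a derivation of $E$ which vanishes on $\Q(\alpha)$, and let it act on $E((x))$ through the coefficients. The derivation
\[
\Delta=\delta-\delta(t_0)\frac d{dx}
\]
commutes with $d/dx$, and it kills $t$ and the $\alpha_i$. Since $\cA$ is finitely generated, there is a nonzero $a\in\cA$ with $a\delta(\cA)\subset\cA$. Then $a\Delta$ preserves $R[[x]]$, and hence $\cR$. Applying it to $\cF(w)=0$ gives $d\cF_w(a\Delta w)=0$. By Proposition \ref{prop:ring}, $\Delta w=0$, and so $\Delta f=0$.

Taking all $\delta$ with $\delta(t_0)=0$, we see that $f_i(t_0)$ is killed by every derivation of $E$ over $\Q(\alpha,t_0)$. It is therefore algebraic over that field. Choose a nonzero $P\in\Q(\alpha)[t,y]$ with $P(t_0,f_i(t_0))=0$. Since $t_0$ is transcendental over $\Q(\alpha)$, we can also take $\delta$ with $\delta(t_0)=1$. The series $P(t,f_i)=\sum c_nx^n$ is killed by $\Delta$, so $(n+1)c_{n+1}=\delta(c_n)$. As $c_0=0$, the series vanishes. Thus $f_i$ is algebraic.

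Now let $\Pi\in\C[t,y]$ be irreducible with $\Pi(t,f_i)=0$. By Eisenstein's theorem, the Taylor coefficients of $f$ lie in a finitely generated ring $\cA'\subset\C$. Enlarge $\cA'$ so that it contains $1/2$, $t_0$, the $\alpha_j$ and the coefficients of $\Pi$. By the Bertini--Noether theorem, after inverting one more element we may assume that $\Pi$ remains irreducible, and keeps its degree in $y$, modulo every maximal ideal.

There is a homomorphism $\cA'\to\F_q$ with $q$ an odd prime: map $\cA'$ into a number field, and reduce modulo a large prime which splits completely. The image of $f$ is a solution in the admissible field $\F_q((x))$, and its parameters have $r=1$. By Propositions \ref{prop:all} and \ref{prop:rat}, it is rational. So the reduction of $\Pi$ has a root in $\F_q(t)$. Hence $\Pi$ has degree one in $y$, and $f_i$ is rational. \qed

\end{document}
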